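\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\fw}{\operatorname{fw}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The chromatic number of random graphs of fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for each fixed $g$, a random labelled graph embeddable in the orientable surface of genus $g$ has chromatic number $4$ with probability tending to $1$. This settles a conjecture of Chapuy, Fusy, Gim\'enez, Mohar and Noy. The proof starts from the exact distribution of the degree and the neighbourhood of a boundary vertex in a random 2-connected map. We use it to show that a greedy procedure can go around each handle and cut it, so that the two sides have to agree on only one colour. The Four Colour Theorem then applies to the pieces. We also prove that a random graph of genus $g$ with $n$ vertices has face-width at least $n^{1/50}$, and that almost every map of genus $g$ is 4-colourable once its loops are deleted.
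\end{abstract}

\section{Introduction}

Fix an integer $g\ge1$ and let $S$ be the orientable surface of genus $g$. We write $\mathcal R_n$ for a graph chosen uniformly among the simple graphs on $\{1,\dots,n\}$ that can be drawn on $S$ without crossings. A property holds \emph{with high probability} if its probability tends to $1$ as the size grows.

Gim\'enez and Noy \cite{gn} counted planar graphs asymptotically, and Drmota, Gim\'enez and Noy \cite{dgn} found their degree distribution. The study of $\mathcal R_n$ was started by McDiarmid \cite{mcd}. The enumeration was extended to $S$ by Chapuy, Fusy, Gim\'enez, Mohar and Noy \cite{cfgmn}, and by Bender and Gao \cite{bg}. It is shown in \cite{cfgmn} that the basic parameters of $\mathcal R_n$ behave as they do in the plane.

The chromatic number was left undecided. Thomassen \cite{tho} proved that five colours suffice for a graph on $S$ without short non-contractible cycles. Since $\mathcal R_n$ is such a graph and contains $K_4$ with high probability, its chromatic number is $4$ or $5$. It was conjectured in \cite[Section 5]{cfgmn} that the answer is $4$. Local planarity alone cannot give this, since Fisk \cite{fisk} found 5-chromatic triangulations in which all non-contractible cycles are arbitrarily long.

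Our main result, Theorem \ref{th:main}, proves the conjecture: for every $g$,
$$
\lim_{n\to\infty}\PP\big(\mathcal R_n \text{ has chromatic number } 4\big)=1 .
$$
Theorem \ref{th:maps} shows that four colours suffice for random maps as well. We also need, and prove in Theorem \ref{th:fw}, a polynomial lower bound on the face-width of $\mathcal R_n$. That the face-width tends to infinity is shown in \cite{cfgmn}. For maps, see the logarithmic bound in \cite{bgr} and the scaling limits in \cite{bet}.

The idea is to remove from the graph some annular sets of vertices, which we call moats. A moat can be coloured whenever one colour is missing from its neighbours. After cutting $S$ along a moat, this requirement is expressed by one new vertex on each side, so the Four Colour Theorem \cite{ah} applies once all handles are cut. We build a moat by deleting boundary vertices one at a time. A deleted vertex with at most three remaining neighbours can be coloured last. Any other receives the missing colour, and its neighbours can no longer be used. Whether the procedure survives is a question about degrees, and it comes down to the explicit inequality (\ref{drift}).

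As in \cite{dgn}, the information on degrees comes from the equation of Brown and Tutte \cite{bt} for non-separable maps. Exploring a random map step by step is the peeling method of Angel \cite{angel}. Drift computations along the boundary were used for percolation by Angel and Curien \cite{ac} and by Richier \cite{richier}, who peels a vertex at a time. The reduction of small cuts in colouring problems goes back to Birkhoff \cite{birk}.

The paper is organized as follows. Section \ref{sec:prelim} fixes the weights and collects known results. Section \ref{sec:fans} computes the law of one step and analyzes the procedure on a line. Sections \ref{sec:explore} and \ref{sec:colour} run it on $S$, and show that the 2-connected maps of large face-width on which it fails have very small total weight. Section \ref{sec:quad} bounds the face-width by means of quadrangulations. In Section \ref{sec:graphs} we pass from maps to graphs.

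\section{Preliminaries}\label{sec:prelim}

We follow \cite{mt} for graphs on surfaces. Maps may have loops and multiple edges. The face-width $\fw(M)$ is the least number of points in which a non-contractible closed curve meets $M$. The letters $C$ and $\varepsilon$ denote positive constants that may depend on $g$ and on the parameter $\lambda$ below. Colourings use four colours.

\begin{lem}\label{three}
In a loopless plane graph, any proper colouring of at most three vertices lying on a common face extends to a proper colouring of the graph.
\end{lem}

\begin{proof}
Join these vertices pairwise inside the face, contract the new edges whose ends have equal colours, and delete any new edge that has become a loop. The graph is still planar and loopless, and the precoloured vertices form a clique. Apply the Four Colour Theorem and permute the colours.
\end{proof}

\paragraph{Weights.} For $\lambda>4$ put $c=\lambda-4$ and
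\begin{equation}\label{param}
x=\frac{\lambda c^3}{16(c+1)},\qquad
u=\frac{4(c+1)}{(c^2+2c+4)^2},\qquad
y=\frac{16}{\lambda^2(c+1)},\qquad
z=\frac3{\lambda c}.
\end{equation}
Vertices always have weight $x$. Edges have weight $u$ in general maps, $y$ in 2-connected maps, and $z$ in 3-connected maps.

Let $Z_h(N)$ be the total weight of the rooted general maps of genus $h$ with $N$ edges. These numbers are governed by the least positive solution of
\begin{equation}\label{pq}
p=xu+2pq+p^2,\qquad q=u+2pq+q^2 .
\end{equation}
One solution is $p=c^2/(2c^2+4c+8)$, $q=2/(c^2+2c+4)$. There the Jacobian matrix of the right-hand side has spectral radius
\begin{equation}\label{crit}
2p+2q+2\sqrt{pq}=1 .
\end{equation}
By convexity this is the least solution, and $(x,u)$ is a singular point. The enumeration of maps by vertices and edges (\cite{tutte,bcr}; see \cite[Section 3.3]{cfgmn}) gives
\begin{equation}\label{Zh}
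Z_h(N)=O\big(N^{5(h-1)/2}\big)\qquad (h\ge0)
\end{equation}
and
$$
A:=1+\frac1x\sum_{N\ge1}Z_0(N)=\frac{1-2p-2q}{(1-p-2q)(1-2p-q)}=\frac{2(c^2+2c+4)}{\lambda(c+1)} .
$$

A \emph{network} is a plane map with two ordered poles on the outer face that becomes non-separable when an edge is added between the poles. Its weight is $x$ per inner (non-pole) vertex and $y$ per edge. A rooted planar map consists of its root block with a rooted planar map, possibly a single vertex, in each corner. The block is a loop, a link, or a network with an added edge. Since $y=uA^2$, the total weight $z'$ of networks satisfies $A=1+y+xy+xyz'$, and this gives $z'=z$. By (\ref{Zh}), a rooted planar map or a network drawn in proportion to its weight has finite expected size.

\paragraph{Cores.} A \emph{core} is a simple 3-connected map on $S$ of face-width at least $3$. An \emph{expansion} of a core $K$ is obtained by replacing each edge with a network. It has the same face-width as $K$, and its faces are bounded by cycles. Every map of face-width at least $3$ arises from a unique expansion of a unique core by inserting planar maps in the corners \cite[Section 5.5]{mt}.

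\begin{thm}[{\cite[Theorem 1.1 and Sections 4, 5]{cfgmn}}]\label{known}
The number of graphs on $\{1,\dots,n\}$ embeddable in $S$ is asymptotic to a constant times $n^{(5g-7)/2}\rho^{-n}n!$, where $\rho^{-1}$ is the growth constant of planar graphs. With high probability $\mathcal R_n$ contains $K_4$, and it is obtained from a core with at least $\varepsilon n$ vertices by replacing the edges with planar networks, attaching a rooted connected planar graph at every vertex, and adding planar components.
\end{thm}

In this statement the networks are simple labelled graphs, not maps. We need two constants from \cite{bgw,gn}. Let $t=0.62637\ldots$ be the constant called $t_0$ in \cite{dgn}. The exponential generating function of rooted connected planar graphs has value $(1+3t)(1-t)^3/(16t^3)$ at $\rho$. At that value, the generating function of planar networks equals $3t^2/((1-t)(1+3t))$. These two numbers are the $x$ and $z$ of (\ref{param}) for
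$$
\lambda=\lambda_0:=3+1/t\approx4.5965 .
$$
Uniform maps correspond to $\lambda=6$, where $x=1$ and $u=1/12$.

\section{Networks and the degree of a boundary vertex}\label{sec:fans}

\subsection{Fans}

The outer face of a network consists of two paths between the poles. We distinguish one of them, the \emph{outer side}, and call its number of edges the \emph{length} of the network. Let $D(w)$ be the generating function of networks, with $w$ marking the length. Put
$$
\beta=\frac c{c+1},\qquad \kappa=\frac3\lambda,\qquad
\theta=\beta^2(1-\kappa)=\frac{xy}\beta,\qquad D_*=\frac{4(c+1)}{\lambda c^2}.
$$

\begin{lem}\label{length}
The series $\varphi(s)=D(s/\beta)/D_*$ is a probability generating function. Its mean is $\lambda/2$, and its $k$-th coefficient is asymptotic to a positive constant times $k^{-5/2}$.
\end{lem}

\begin{proof}
Networks that are not series compositions are counted by $D/(1+xD)$. Such a network is a single edge or is bounded by a cycle. In the second case, deleting the first edge of the outer side leaves an arbitrary network, whose outer side is the rest of the cycle. If that network has length $k$, the original length is any of $1,\dots,k$. Thus we have the equation of \cite{bt} in the form
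$$
\frac{D}{1+xD}=yw\left(1+\frac{D-z}{w-1}\right).
$$
With $w=s/\beta$ and $\bar s=1-s$ it becomes
$$
4s\varphi^2+P\varphi+4s(1-\lambda\bar s)=0,\qquad P=\lambda c\,\bar s^2+4(\lambda+2)\bar s-8 .
$$
The power series solution is
$$
\varphi(s)=\frac{-P+\lambda\,\bar s^{3/2}\sqrt{8(\lambda-2)+c^2\bar s}}{8s}.
$$
Its only dominant singularity is $s=1$, of type $3/2$, and $\varphi=1-\lambda\bar s/2+O(\bar s^{3/2})$ there. The claims follow by singularity analysis.
\end{proof}

A \emph{fan} describes what is removed when a boundary vertex $v$ is deleted. It is a disk, bounded by an old path from $a$ through $v$ to $b$, and by a \emph{new path} from $a$ to $b$. It contains
\begin{itemize}
\item a \emph{left network} from $v$ to $a$, of length $i+1$, and a \emph{right network} from $v$ to $b$, of length $j+1$, whose outer sides form the old path;
\item $r\ge0$ \emph{middle networks}, from $v$ to distinct inner vertices $a_1,\dots,a_r$ of the new path, listed from left to right.
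\end{itemize}
Consecutive networks are separated by a single face. The other inner vertices of the new path are \emph{gap vertices}. The $a_t$ split them into runs of lengths $k_0,\dots,k_r\ge0$, so the new path has $m=r+k_0+\dots+k_r$ inner vertices. The \emph{mass} of the fan is the product of the weights of its networks, multiplied by $x\beta^{m-1-i-j}$.

\begin{lem}\label{fanlaw}
The masses form a probability distribution on fans, with the following properties.
\begin{enumerate}
\item The left network, the right network and $r$ are independent. Both $i+1$ and $j+1$ have generating function $\varphi$, and $\PP(r=k)=(1-\kappa)\kappa^k$. Given these, the $k_t$ are independent and $\PP(k_t=k)=(1-\beta)\beta^k$.
\item The vertex $v$ has degree two with probability $\theta$. If $i,j,m$ are reset to $0$ on this event, then
$$
\EE\, i=\lambda/2-1-\theta c/2,\qquad \EE(m-1-i-j)=0 .
$$
\end{enumerate}
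\end{lem}

\begin{proof}
Write $\beta^{m-1-i-j}=\beta^{-(i+1)}\beta^{-(j+1)}\prod_t\beta^{k_t+1}$. Summing over $k_t$ gives $c$, and summing over a middle network gives $z$. Since $zc=\kappa$ and $xD_*^2c=1-\kappa$, the total mass is $1$ and the first assertion follows. In particular $\EE\,m=\lambda-1=\EE(1+i+j)$ before resetting.

A network in which $v$ has degree one is an edge, possibly followed by another network. As $xD_*=c/4$, the left network is of this kind with probability $y(1+xD_*)/(\beta D_*)=\beta$, and then $i$ has mean $(c/\lambda)(\lambda/2)=c/2$. The same holds on the right. So $v$ has degree two with probability $\beta^2(1-\kappa)$. On this event $m$ has mean $c$ and $m-1-i-j$ has mean $-1$, which resetting does not change.
\end{proof}

For $z=1$ the ratio $\kappa$ is $\sqrt7-2$, the rate of decay found in \cite{dgn} for the degrees of 3-connected planar graphs. From now on we assume that
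\begin{equation}\label{drift}
\frac1c\left(\kappa^2+\frac1\lambda+\theta\beta\right)<\frac\lambda2-1-\frac{\theta c}2 .
\end{equation}
Table \ref{tab} shows that this holds in the two cases we need.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
 & $x$ & $y$ & $z$ & $\beta$ & $\kappa$ & $\theta$ & left side & right side\\
\hline
$\lambda=\lambda_0$ & 0.03819 & 0.47435 & 1.0942 & 0.3736 & 0.6527 & 0.0485 & 1.109 & 1.284\\
$\lambda=6$ & 1 & 4/27 & 1/4 & 2/3 & 1/2 & 2/9 & 61/216 & 16/9\\
\hline
\end{tabular}
\caption{The constants, and the two sides of (\ref{drift}).}\label{tab}
\end{table}

\subsection{A process on a line}\label{sec:line}

To apply a fan at a vertex $v$ of a two-way infinite path, we delete $v$, the $i$ vertices to its left and the $j$ vertices to its right, and insert the new path. We now give a rule that reads a sequence of fans and decides where to apply them.

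The rule works in \emph{attempts}. The vertices present when an attempt begins are \emph{old}, and the others are \emph{new}. During an attempt the path consists, from left to right, of old vertices ending with the \emph{base}, then $\ell$ new vertices, then a new vertex $v$ called the \emph{pointer}, then a \emph{stack} of new vertices, and then old vertices. Each stack vertex is \emph{open} or \emph{closed}. A finite word $\xi$ in these two letters is fixed in Lemma \ref{typical}.

An attempt is \emph{launched} by applying a fan at an old vertex. It fails at once unless $r=0$ and $m=|\xi|+1$. In that case $a$ is the base, the next vertex is the pointer, and the stack is marked according to $\xi$. Each later step reads a fan and does the following.
\begin{enumerate}
\item If $v$ has degree two in the fan, we \emph{hide} $v$. That is, we merge its two edges, call its neighbours $a$ and $b$, put $i=j=m=0$, and go to 4.
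\item Otherwise we apply the fan at $v$. The attempt fails if $j$ exceeds the length of the stack. If $i>\ell$, the step is \emph{crossing} and $a$ becomes the base. The step is \emph{light} if $r\le1$ and it is not crossing, and \emph{heavy} otherwise.
\item Gap vertices are declared open, and $a_1,\dots,a_r,b$ closed. There is an exception for light steps with $k_0=0$: if $r=0$ then $b$ keeps its mark, and if $r=1$ then $a_1$ is open.
\item The pointer moves to the first open new vertex to the right of $a$. If it skips $\sigma$ vertices, then $\ell$ becomes $(\ell-i)^++\sigma$. If there is no such vertex, all the new vertices to the right of $a$ count as skipped, and the attempt fails.
\end{enumerate}
After a failure the next attempt is launched at $a$. In Section \ref{sec:colour} the pointers of heavy steps will all receive the same colour.

Let $L$ be a large integer. A fan is \emph{lucky} if $r\ge1$ and its left network, read from $v$, is a network of length at least $L+1$ followed by three single edges in series. These three edges form its \emph{tail}. A finite sequence of steps is \emph{typical} if
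\begin{itemize}
\item at most $L$ attempts have failed;
\item $m\le L$ and $\ell\le L$ at every step;
\item any $L^3$ consecutive steps include a lucky one.
\end{itemize}

\begin{lem}\label{typical}
There is a word $\xi$ such that, for independent random fans, the first $N$ steps are typical with probability at least $1-CN^2e^{-\varepsilon L}$.
\end{lem}

\begin{proof}
First run steps 1--4 from $\ell=0$ with an infinite \emph{random word} as the stack, meaning that its letters are independently open with probability $\beta$. This process never fails.

Condition on the networks of a fan and on $r$, and look at the word to the right of $a$ before the pointer moves. After hiding it is a random word. If $a_1,\dots,a_r,b$ are all closed, it consists of $r+1$ independent geometric runs of open letters, each followed by a closed letter, and then of a random word. So it is again a random word after a heavy step. It is also one after a light step with $r=k_0=0$. After any other light step it is an open letter followed by a random word, because the geometric law has no memory.

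Hence, after the pointer moves, the stack is a random word independent of the history of $\ell$, and $\ell$ is an irreducible Markov chain. In the last case above $\sigma=0$. In the other cases $\sigma$ is geometric with mean $(1-\beta)/\beta=1/c$. As $\ell\to\infty$, the probability of those cases tends to
$$
\kappa^2+(1-\kappa)(1-\beta)+\theta\beta=\kappa^2+1/\lambda+\theta\beta .
$$
So (\ref{drift}) says that the drift of $\ell$ has a negative limit. Its upward jumps have geometric tails. Writing $\ell_t$ for its value after $t$ steps, we get $\EE(e^{\eta\ell_{t+1}}\mid\ell_t)\le(1-\varepsilon)e^{\eta\ell_t}+C$ for a small $\eta>0$. The chain is therefore positive recurrent, and
\begin{equation}\label{expmom}
\sup_t\EE\, e^{\eta\ell_t}<\infty .
\end{equation}

The net growth of the stack in $t$ steps is
$$
\sum(m-1-j-\sigma)=\sum(m-1-i-j)+\sum(i-\ell)^+-\ell_t ,
$$
where $\ell$ is taken before each step. Almost surely the first sum on the right is $o(t)$ by Lemma \ref{fanlaw}, the second grows at least linearly by positive recurrence, and both $\ell_t$ and the $t$-th value of $m$ are $o(t)$. So only finitely many letters of the initial word are ever read, changed or deleted. We can thus choose $\xi$ so that, with positive probability, the initial word begins with $\xi$ and no later letter is touched.

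With this $\xi$, each attempt lasts forever with a fixed positive probability. Hence more than $L$ failures have probability at most $e^{-\varepsilon L}$. Until it fails, an attempt agrees with the infinite process conditioned to begin with $\xi$, and in a failure at 4 its value of $\ell$ is no larger. So (\ref{expmom}) bounds $\ell$, while $m$ has an exponential tail. Finally, a fan is lucky with probability at least $\varepsilon L^{-3/2}$ by Lemma \ref{length}. A union bound completes the proof.
\end{proof}

\section{Exploring a map}\label{sec:explore}

In this section and the next, $M$ is an expansion of a core $K$, rooted at a corner of a face that comes from $K$. We use the \emph{distance} in which two vertices are adjacent when they share a face, both in $S$ and in its universal cover.

\subsection{Holes and peeling}

A \emph{hole} is a union $H$ of closed faces that contains the root face and has connected interior, such that no component of $S\setminus H$ is an open disk. Completing these components along their boundary walks gives compact surfaces, the \emph{regions}. A vertex visited several times by these walks gives several vertices of the regions. Some boundary vertices of degree two in their region may be \emph{hidden}. Their two edges then count as one edge of the region. Consecutive boundary vertices still share a face.

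Let $Z\subseteq S$ be a connected set containing the root face. We write $\Gamma(Z)$ for the image of $\pi_1(Z)$ in $\pi_1(S)$. The components of the preimage of $Z$ in the universal cover are its \emph{lifts}. The \emph{width} $\omega(Z)$ is the least distance between vertices in different lifts. An arc in a region, with ends on the boundary, is \emph{essential} if it does not cut off a disk.

If a boundary cycle of a region is contractible, the disk it bounds contains $H$. So if $\Gamma(H)\ne1$, every boundary cycle is non-contractible and has at least $\fw(M)$ vertices. If $\Gamma(H)=1$, a thin neighbourhood of $H$ is a disk. In both cases it is standard that an essential arc lifts to an arc between different lifts of $H$.

To \emph{peel} a boundary vertex $v$ of a region $B$, we add to the hole the faces of $B$ at $v$, and then all components of the complement that are disks. A \emph{contact} is an arc through one of these faces from $v$ to another boundary vertex of $B$. The step is \emph{exceptional} if some contact is essential, and \emph{ordinary} otherwise. If $\omega(H)>1$, it is ordinary.

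\begin{lem}\label{peel}
An ordinary step replaces the old path of a fan by its new path, and does not change $\Gamma(H)$. In any sequence of steps starting from the root face, fewer than $4g$ are exceptional, and there are never more than $8g$ boundary cycles.
\end{lem}

\begin{proof}
Consider a simple closed curve through two faces of $B$ that meets $M$ in two vertices. It bounds a disk in $S$, since $\fw(M)\ge3$. Suppose that this disk contains the root face. Then a vertex of $K$ lies in its interior, and by 3-connectivity none lies outside. So $K$ can be drawn in the disk together with one arc, which is impossible for a map on $S$. As the interior of $H$ is connected, it follows that the disk lies in $B$.

In an ordinary step each contact cuts off a disk on the left or on the right of $v$. The disks on each side are nested. Let the two largest be cut off by contacts ending at $a$ and $b$. They contain the left and right networks. We have $a\ne b$, since otherwise the first paragraph would make $B$ a disk. Between these contacts, the boundaries of the faces at $v$ give a walk from $a$ to $b$ that has no other vertex on $\partial B$. If a vertex of this walk lies on several of the faces, the first paragraph gives a disk between the first and the last of them. The maximal such disks contain the middle networks, and what remains of the walk is the new path. All these pieces are networks because faces are bounded by cycles. The new hole retracts onto the old one.

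For the second assertion, consider the sum of $1-2\chi(B)$ over the regions, where $\chi$ is the Euler characteristic. It starts at $4g-1$. Topologically, adding a face to the hole amounts to cutting along arcs and discarding disks. An inessential cut leaves the sum unchanged, and an essential cut lowers it. Finally, $B$ has at most $2-\chi(B)\le2(1-2\chi(B))$ boundary cycles.
\end{proof}

\begin{lem}\label{near}
Let $H'$ be obtained from $H$ by peeling vertices at distance less than $R$ from a connected set $Z$, where $H\subseteq Z\subseteq H'$ and $\omega(Z)>2R+1$. Then $\Gamma(H')=\Gamma(Z)$ and $\omega(H')\ge\omega(Z)-2R$.
\end{lem}

\begin{proof}
Let $Y$ be the union of $H$ and the faces at the peeled vertices. It is connected, and each of its lifts stays within distance $R$ of a single lift of $Z$. Hence $\Gamma(Y)\subseteq\Gamma(Z)$. Filling disks does not change the group, so $\Gamma(Z)\subseteq\Gamma(H')=\Gamma(Y)$. The groups are thus equal, and different lifts of $Y$ are close to different lifts of $Z$. The boundary of $H'$ lies in $Y$, which gives the bound.
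\end{proof}

\begin{lem}\label{arc}
Suppose that $\omega=\omega(H)$ satisfies $4\le\omega\le\fw(M)/2$. Let $\gamma$ be the projection to $S$ of a shortest path between two lifts of $H$, drawn through faces. Then $\Gamma(H\cup\gamma)$ is generated by $\Gamma(H)$ and one element outside it, and $\omega(H\cup\gamma)\ge\omega/2$.
\end{lem}

\begin{proof}
By minimality and the bound on $\omega$, the arc $\gamma$ is simple and meets $H$ only at its ends. This gives the first claim.

Take two vertices of the preimage of $H\cup\gamma$ at distance $\delta<\omega/2$. If one is in a lift of $H$, the lift of $H$ nearest to the other is at distance less than $\omega$ from it, so these two lifts coincide. Otherwise let them be vertices number $t$ and $t'\ge t$ on two different lifts of $\gamma$. If $t'-t\le\delta$, a non-trivial deck transformation moves a vertex by at most $2\delta<\fw(M)$, which is impossible. So the start of the first lift and the end of the second are at distance at most $t+\delta+\omega-t'<\omega$, and lie in one lift of $H$. In every case the two vertices lie in the same lift of $H\cup\gamma$.
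\end{proof}

\subsection{Searches and rounds}

We choose the vertices to peel in two ways.

A \emph{search} has a centre, which is a vertex of the hole. At each step we take the boundary vertex closest to the centre, measuring distance through faces of the hole only and breaking ties in a canonical order. We peel this vertex or, if it is hidden, the left end of the edge that carries it. When no boundary vertex is left within distance $R$ in this sense, induction on the distance shows that all vertices of $M$ within distance $R$ of the centre are interior to the hole. Until then, the peeled vertices are within distance $R+1$ of the centre.

A \emph{round} runs the rule of Section \ref{sec:line} on a boundary cycle. A pointer of degree two in the region is hidden. Any other vertex chosen by the rule is peeled, and the resulting fan is passed to the rule. The round \emph{wraps} at the first step after which the cycle has no vertex that is old for the current attempt. It ends with the first lucky step after that.

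\begin{lem}\label{round}
Let $\fw(M)\ge5L^6$, and start a round from a hole $H$ with $\Gamma(H)\ne1$ and $\omega(H)\ge5L^4$. As long as the round is typical, its next step is well defined, is not exceptional, and takes place at distance less than $2L^4$ from $H$. It does not fail at or after the wrapping step. If it stays typical, it ends, leaves $\Gamma(H)$ unchanged, and lowers the width by at most $4L^4$.
\end{lem}

\begin{proof}
We use induction on the steps. The cycle always has at least $5L^6$ vertices. A right network cannot reach the base, since the new cycle would have at most $2L+1$ vertices. So until the round wraps, the cycle evolves as the line does.

From the wrapping step on, left networks may remove the far end of the stack, and the base is a former stack vertex. The stack on the cycle is then an initial segment of the stack on the line. A right network cannot leave this segment, as we have just seen. Nor can the pointer, since the cycle would then have at most $\ell+1$ vertices. So the rule still applies and there is no failure.

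A failed attempt leaves at most $2L+1$ new edges on the cycle. Hence, when an attempt begins, all but $3L^2$ edges of the cycle belong to $H$. Before wrapping, the pointer is within distance $L+1$ of the base, which is old. After wrapping there are at most $L^3$ steps, and each moves the pointer by at most $L+2$. The distance from $H$ is therefore less than $2L^4$ for large $L$. By Lemma \ref{near} with $Z=H$, the group is unchanged and the width stays at least $\omega(H)-4L^4>1$. The round ends because each step uses up a face or hides a vertex.
\end{proof}

\section{Colouring 2-connected maps}\label{sec:colour}

A \emph{smoothing} of $M$ is obtained by choosing pairwise non-adjacent vertices of degree two and replacing each, with its two edges, by one edge. We call $M$ \emph{good} if all its smoothings, including $M$ itself, are 4-colourable. Smoothings are needed in Section \ref{sec:graphs}, and they are the reason for hiding vertices.

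\subsection{Moats}

\begin{lem}\label{moat}
Let $G$ be a smoothing of $M$, and let a complete typical round as in Lemma \ref{round} turn $H$ into $H'$. There is a set $X$ of vertices of $G$, its \emph{moat}, with the following properties.
\begin{enumerate}
\item The union $U$ of $X$ and the incident open edges and faces is a single face of $G-X$. It lies in $H'\setminus H$ and contains a thin strip along the new boundary cycle.
\item For any colour $\alpha$, every colouring of the neighbours of $X$ in $G-X$ that avoids $\alpha$ extends to $X$, properly on all edges meeting $X$.
\item Some vertex of $G$ on the initial boundary cycle has degree two in the initial region, and the face of that region at this vertex lies in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the steps of the last attempt after its launch. Let $X$ consist of the following vertices of $G$, including any hidden ones:
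\begin{itemize}
\item the peeled pointers;
\item the inner vertices of the networks in their fans, except for the left networks of crossing steps;
\item the inner vertices of the tail in the last step.
\end{itemize}
None of them lies in the hole from which the attempt started, and none lies in the final region. Hence $U\subseteq H'\setminus H$. The poles of all these networks have degree at least three in $M$, so they are vertices of $G$. Every tail has an inner vertex in $G$.

1. Build $U$ step by step, starting with the face along the new path of the launch. We claim that the part built so far is connected, and that it covers the hole side of the cycle along every edge created in the attempt and around every new vertex other than the base. Indeed, the next pointer touches this part. The inner vertices of its networks are joined to it by paths that avoid the other pole. Every edge and face that the step adds to the hole at the new path, except possibly at a new base, is incident with one of these vertices of $X$. This proves the claim. In the last step, $a$ was a new vertex other than the base. The step adds at $a$ only an edge of the tail and a face at the pointer, so the strip closes up.

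2. Colour the inner vertices of the last tail greedily, avoiding $\alpha$. Then treat the peeling steps in reverse order. At each of them we colour first the pointer $v$ and then the inner vertices of those networks that were put in $X$. By Lemma \ref{three} each such network can be coloured, whatever proper colouring its poles have. For a left or right network we can also keep $\alpha$ off the inner vertices of the outer side. To do so, join them to an extra vertex of colour $\alpha$, which shares a face with both poles.

If the step is light, the neighbours of $v$ already coloured are among $a,a_1,b$, so a colour is available. If it is heavy, give $v$ the colour $\alpha$. Its coloured neighbours are among $a,a_1,\dots,a_r,b$ and, in a crossing step, the vertices of the left network. None of these becomes a pointer later. So each of them is outside $X$, or inside the last tail, or inside the outer side of a later left or right network. In each case its colour is not $\alpha$.

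3. The first $4L^5$ steps of the last attempt create at most $4L^6$ boundary vertices, so the round has not yet wrapped. At least $4L^2$ of these steps are lucky. Their tails are edge-disjoint and consist of edges that were on the cycle when the attempt began. All but $3L^2$ of those edges belong to the initial cycle, so some tail lies entirely on it. An inner vertex of this tail that belongs to $G$ is as required.
\end{proof}

\subsection{Cutting the handles}\label{sec:schedule}

Assume that $L$ is large and $\fw(M)\ge5L^6$. We explore $M$ in stages, starting from the root face. A stage begins with a hole $H\ne S$ and a number $W\le\omega(H)$. At first $W=\lfloor\fw(M)/2\rfloor$, and $W$ is divided by $4$ after each stage.
\begin{enumerate}
\item[(a)] Run a search from the root until the width is at most $W$. By Lemma \ref{near} with $R=1$, the group does not change and the width is then at least $W-2$.
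\item[(b)] Take $\gamma$ as in Lemma \ref{arc} and let $R=\lfloor W/40\rfloor$. Run searches to radius $R$ from the vertices number $0,R,2R,\dots$ of $\gamma$, in this order. The hole now contains $\gamma$. By Lemmas \ref{near} and \ref{arc}, its group has gained one generator and its width is at least $W/3$. If the hole is $S$, stop.
\item[(c)] On each boundary cycle run two rounds, one after the other. If they are typical, the group does not change and the width stays at least $W/4$.
\end{enumerate}
The group grows in every stage, so each stage has an exceptional step. By Lemma \ref{peel} there are fewer than $4g$ stages. Thus $W\ge\varepsilon L^6$ throughout, which justifies the estimates above. The total number of searches and rounds is bounded in terms of $g$.

\begin{lem}\label{good}
If all the rounds in this exploration are typical, then $M$ is good.
\end{lem}

\begin{proof}
Fix a smoothing $G$ and delete the moats of all rounds. Their faces $U$ are disjoint, so there are no edges between moats. In each $U$ draw a closed curve along the strip of Lemma \ref{moat}, and cut $S$ along these curves. The two curves of a pair of rounds bound an annulus, which we call a \emph{ring}. Each curve has a ring on exactly one side.

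The other pieces are planar. To see this, let $V_k\subseteq H_1(S;\mathbb Z/2)$ be the space of classes carried by the hole after stage $k$, with $V_0=0$. Then $\dim V_k/V_{k-1}\le1$. A piece added during stage $k$ carries only classes in $V_k$ that have intersection number zero with all of $V_{k-1}$. If it had a handle, it would carry a two-dimensional space on which the intersection form is non-degenerate. That space would contain a non-zero class of $V_{k-1}$, a contradiction.

Cap both sides of each curve with a disk containing a new vertex, an \emph{apex}. Join every neighbour of the moat, through $U$, to the apex on its side. We obtain disjoint plane graphs. Colour those that do not come from rings by the Four Colour Theorem. This assigns to each moat a colour $\alpha$, namely that of its apex outside the ring.

Consider a ring whose first and second moats have been assigned $\alpha_1$ and $\alpha_2$. Let $t$ be the vertex given by Lemma \ref{moat}(3) for the second round. It is incident with the faces of both moats. Apart from two neighbours in the ring, it has neighbours only in the first moat. After deleting $t$, the two apices share a face and are not adjacent. By Lemma \ref{three} we can colour the rest of the ring so that they receive $\alpha_1$ and $\alpha_2$. Then give $t$ a colour different from $\alpha_1$ and from those of its two neighbours in the ring.

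Now the neighbours of each moat avoid its colour $\alpha$, and Lemma \ref{moat}(2) completes the colouring.
\end{proof}

\subsection{The weight of the remaining maps}

\begin{thm}\label{th:weight}
Assume (\ref{drift}). Consider the expansions with at most $N$ edges, face-width at least $\log^{37}N$, and all vertex and face degrees at most $\log^2N$. The total weight of those that are not good is $O(\exp(-\varepsilon\log^6N))$.
\end{thm}

\begin{proof}
Put $L=\lceil\log^6N\rceil$ and $\Delta=\log^2N$. Root such a map $M$ and explore it as in Section \ref{sec:schedule}. By Lemma \ref{good}, some round ceases to be typical. Interrupt it at that moment and finish with a search from the root. There are at most $N$ steps in all, by Euler's formula.

The \emph{plan} of $M$ lists the degree of the root face, the type, starting vertex and duration of each search and round, and the times of the exceptional steps. Vertices are named by their rank in a canonical order of the current hole. There are at most $N^C$ plans.

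We record each step by a symbol. For an ordinary step this is the fan. There is a single symbol for hiding. For an exceptional step we record the degrees of the faces at the peeled vertex, the identifications of their vertices and edges with each other and with the boundary, and the rooted disks that are filled. Apart from the disks, of which there are at most $\Delta^2$, there are at most $N^{C\Delta^2}$ possibilities. The plan and the first $t$ symbols determine the hole after $t$ steps and the next vertex to be treated. So, for a given plan, the symbol sequences of different maps are different, and none is a prefix of another.

For a region or a filled disk $B$ with $n_0$ vertices, $n_1$ edges and total boundary length $n_\partial$, put
$$
\Phi(B)=x^{n_0}y^{n_1}\beta^{-n_\partial}.
$$
Consider the product of $\Phi$ over the regions. At the start it is at least the weight of $M$, and at the end it is $1$. An ordinary step divides it by the mass of the fan. Hiding divides it by $xy/\beta=\theta$, the probability of hiding. An exceptional step divides it by at most $C^{\Delta^2}$ times the product of $\Phi$ over the filled disks. The sum of $\Phi$ over all rooted disks is $x^2yD_*/\beta<\infty$. Hence the last factor is at most $N^{C\Delta^2}$ times the probability of the symbol, under a suitable fixed distribution on exceptional symbols.

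Fix a plan. Draw its exceptional symbols from this distribution, and obtain the others from independent random fans, applying the rule of Section \ref{sec:line} during rounds. We have shown that the weight of $M$ is at most $N^{4gC\Delta^2}$ times the probability of drawing its sequence. These events are disjoint, and each implies that some round is not typical. By Lemma \ref{typical}, the total weight is at most $\exp(C\log^5N-\varepsilon L)$.
\end{proof}

\section{Quadrangulations and face-width}\label{sec:quad}

In this section maps are general, with weight $u$ per edge. We use the bipartite quadrangulation $Q$ of a map, whose black vertices, white vertices and edges are the vertices, faces and corners of the map. Distances are now graph distances in $Q$. A shortest non-contractible cycle of $Q$ has length twice the face-width. Up to a constant factor, the weight is $xu$ per black vertex and $u$ per white vertex.

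\begin{lem}\label{balls}
Let $k\ge1$. The maps on $S$ with at most $N$ edges such that some ball of radius $k$ in $Q$ has more than $V$ edges have total weight at most $N^C\exp(-\varepsilon V/k^4)$.
\end{lem}

\begin{proof}
Point $Q$ at the centre of the ball. The bijection of \cite{cms} encodes it by a one-face map of genus $g$ on the other vertices. These are labelled by their distance from the centre, and labels differ by at most $1$ along edges. The edges of the ball correspond to the corners with label at most $k$. Give each corner of label $l$ an extra weight $\eta_l$, equal to $1+\eta k^{-4}$ for $l\le k$ and to $1$ otherwise. It suffices to show that, for a small constant $\eta>0$, the total weight is at most $N^C$.

Let $\tau_l$ be $p$ or $q$, according to whether the vertices of label $l$ are black or white, and let $\mu_l=1-\tau_{l-1}-\tau_l-\tau_{l+1}$. By (\ref{pq}), these vertices have weight $\tau_l\mu_l$. The weights $T_l$ of planted trees with positive labels and top label $l$ form the least solution of
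$$
T_l=\frac{\eta_l\tau_l\mu_l}{1-\eta_l(T_{l-1}+T_l+T_{l+1})}\quad(l\ge1),\qquad T_0=0 .
$$
Put $(Jf)_l=(\tau_{l-1}f_{l-1}+\tau_lf_l+\tau_{l+1}f_{l+1})/\mu_l$. By (\ref{crit}), $J$ fixes the sequence $\tau_l^{-1/2}$. Guided by the exact solution in \cite{bdg}, take $f_l=\delta\tau_l^{-1/2}(l+k)^{-2}$. The second difference of $t^{-2}$ is at least $6t^{-4}$, so
$$
(1-f_l)\big(1+(Jf)_l\big)\ge1+(\varepsilon\delta-C\delta^2)(l+k)^{-4}.
$$
Choosing first $\delta$ and then $\eta$ small, we get $\eta_l\le(1-f_l)\big(1+(Jf)_l-(\eta_l-1)/\mu_l\big)$ for $l\ge1$. This implies that $\tau_l(1-f_l)$ is a supersolution of the equations for $T_l$. Hence $T_l\le\tau_l$.

Remove the pendant trees from the one-face map. What remains is a bounded number of branch vertices, joined by a bounded number of paths. Together with its trees, a branch vertex has bounded weight, and an inner vertex of a path has weight $T_l^2/(\tau_l\mu_l)\le\tau_l/\mu_l$. The matrix with entries $(\tau_l/\mu_l)\mathbf 1_{|l-l'|\le1}$ fixes the positive periodic vector $\sqrt{\tau_l}$. So the paths of given length and initial label have bounded total weight. There are at most $N^C$ choices for the lengths and for the labels of the branch vertices.
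\end{proof}

The next proof uses leftmost geodesics, as in the slice decompositions of \cite{slices}.

\begin{lem}\label{zip}
The unrooted maps on $S$ with $N$ edges and face-width at most $k$ have total weight $O\big(k^8N^{(5g-8)/2}\log^4N\big)$.
\end{lem}

\begin{proof}
Let $V=k^4\log^2N$. By Lemma \ref{balls} we may assume that all balls of radius $k$ have at most $V$ edges. Take a shortest non-contractible cycle of $Q$, a black vertex $o$ on it, and the opposite vertex $o'$. Label the vertices by their distance from $o$. By minimality, the two halves of the cycle are geodesics from $o'$ to $o$.

Replace each half by the leftmost geodesic with the same first edge. This is the one with no edge to a smaller label on its left at any inner vertex. By minimality again, the replacement does not change the homotopy class. So we still have a shortest non-contractible closed walk, and it is a simple cycle.

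Cut along this cycle, and close each of the two boundaries by gluing its halves together, matching equal labels. We obtain a quadrangulation $Q'$ with $N$ faces. It is either connected of genus $g-1$, or has two components of positive genera adding up to $g$. It has two more vertices than $Q$, so its weight is the same up to a bounded factor. Its labels are the distances to the two copies of $o$.

Each seam has on its left the left bank of one of the two halves. It is therefore the leftmost geodesic determined by its first edge, and there are at most $V$ choices for that edge. Thus $Q'$, rooted at both copies of $o$, leaves at most $V^2$ possibilities for $Q$. By (\ref{Zh}), the total weight is at most
$$
CV^2\Big(NZ_{g-1}(N)+\sum_{h=1}^{g-1}\sum_{N'}Z_h(N')Z_{g-h}(N-N')\Big)=O\big(V^2N^{(5g-8)/2}\big),
$$
as claimed.
\end{proof}

\section{Graphs of fixed genus}\label{sec:graphs}

Take $\lambda=\lambda_0$. For a core $K$ with $n_0$ vertices and $n_1$ edges, let $\mu(K)=x^{n_0}z^{n_1}/|\mathrm{Aut}\,K|$, where automorphisms preserve the oriented embedding. We attach three random objects to $K$.

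The graph $G_K$ is built from $K$ as in Theorem \ref{known}. The pieces are independent, and each is drawn in proportion to its term in the exponential generating function at $\rho$. These generating functions have value $x$ at a vertex of $K$, value $z$ at an edge of $K$, and a finite value for the planar components. The map $M_K$ is the expansion of $K$ with independent networks drawn in proportion to their weight. The map $M_K^+$ is obtained from $M_K$ by inserting in the corners independent planar maps, again drawn in proportion to their weight.

By Theorem \ref{known}, for any family $\mathcal K$ of cores and any graph property $\mathcal P$,
\begin{equation}\label{transfer}
\PP(\mathcal R_n\in\mathcal P \text{ and } \mathcal R_n\text{ has a core in }\mathcal K)
\le Cn^{(7-5g)/2}\sum_{K\in\mathcal K}\mu(K)\,\PP(G_K\in\mathcal P,\ |V(G_K)|=n).
\end{equation}
For any family $\mathcal M$ of maps, the sum $\sum_K\mu(K)\PP(M_K\in\mathcal M)$ is at most the total weight of $\mathcal M$, because an expansion determines its core. The same holds for $M_K^+$, with edge weight $u$ in place of $y$.

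\begin{thm}\label{th:fw}
With high probability the core of $\mathcal R_n$ has face-width at least $n^{1/50}$, and hence so does some embedding of $\mathcal R_n$ in $S$.
\end{thm}

\begin{proof}
Let $k=n^{1/50}$, and let $\mathcal K$ consist of the cores with between $\varepsilon n$ and $n$ vertices and face-width at most $k$. For $K\in\mathcal K$, Markov's inequality shows that $M_K^+$ has between $\varepsilon n$ and $Cn$ edges with probability at least $1/2$. By Lemma \ref{zip},
$$
\sum_{K\in\mathcal K}\mu(K)=O\big(k^8n^{(5g-6)/2}\log^4n\big).
$$
The graph attached at a vertex of $K$ has $t$ vertices with probability asymptotic to a constant times $t^{-5/2}$ \cite{gn}. There are at least $\varepsilon n$ such independent contributions to $|V(G_K)|$. The local limit theorem for stable laws \cite[\S50]{gk} gives $\PP(|V(G_K)|=n)=O(n^{-2/3})$, uniformly in $K\in\mathcal K$. So the right-hand side of (\ref{transfer}) is $O(k^8n^{-1/6}\log^4n)$, which tends to $0$.
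\end{proof}

\begin{thm}\label{th:main}
For every fixed $g$, a uniformly random graph on $\{1,\dots,n\}$ embeddable in the orientable surface of genus $g$ has chromatic number $4$ with high probability.
\end{thm}

\begin{proof}
The lower bound comes from the copy of $K_4$ in Theorem \ref{known}. For the upper bound, let $\mathcal K$ consist of the cores with at most $n$ vertices and face-width at least $n^{1/50}$.

Call an edge of $K$ \emph{present} if the poles of its network in $G_K$ are adjacent. If the present edges form a 4-colourable graph, then $G_K$ is 4-colourable by Lemma \ref{three}. Adding the edge between the poles is a bijection from the networks without this edge to the networks with it, other than the single edge. So the former have total weight
$$
(z-1)/2>0.047 .
$$

Call an edge of $K$ \emph{strong} if its network in $M_K$ has adjacent poles or is a path of length two. The strong edges form a subgraph of a smoothing of $M_K$. A plane network is a non-empty sequence of parallel components. These components therefore have total weight $z/(1+z)$, and those other than the single edge have weight $\nu=z/(1+z)-y\approx0.0481$. The networks that do not give a strong edge have total weight
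$$
\frac\nu{1-\nu}-xy^2<0.043 .
$$
In both models the edges of $K$ are independent, and the total weight at each is $z$. We can thus couple $G_K$ and $M_K$ so that every present edge is strong.

Given the set of strong edges, $M_K^+$ has expected size $O(n)$. So with conditional probability at least $1/2$ it has at most $N=Cn$ edges. It follows that
$$
\PP(G_K\text{ is not 4-colourable})\le2\,\PP(M_K\text{ is not good and }M_K^+\text{ has at most }N\text{ edges}).
$$
Multiply by $\mu(K)$ and sum over $\mathcal K$. By Lemma \ref{balls} with $k=1$, the cases in which $M_K^+$ has a vertex or face of degree above $\log^2N$ contribute at most $N^C\exp(-\varepsilon\log^2N)$. By Theorem \ref{th:weight}, the other cases contribute $O(\exp(-\varepsilon\log^6N))$. Both bounds are smaller than any power of $n$. Inequality (\ref{transfer}) and Theorem \ref{th:fw} finish the proof.
\end{proof}

\begin{thm}\label{th:maps}
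With high probability, a uniformly random rooted map of genus $g$ with $N$ edges is 4-colourable after its loops are deleted. Dually, its faces can be 4-coloured so that distinct faces sharing an edge have different colours.
\end{thm}

\begin{proof}
Take $\lambda=6$. All these maps have weight $12^{-N}$, and $Z_g(N)$ has order $N^{5(g-1)/2}$ \cite{bc}. An unrooted map has at most $2N$ rootings. By Lemmas \ref{balls} and \ref{zip}, with high probability all degrees are at most $\log^2N$ and the face-width is at least $\log^{37}N$. The map then consists of an expansion $M$ with planar maps in its corners. Summing over these planar maps changes the edge weight from $u$ to $y$. So by Theorem \ref{th:weight}, $M$ is good with high probability. Its colouring extends to the planar maps by the Four Colour Theorem.
\end{proof}

\section{Concluding remarks}

Inequality (\ref{drift}) fails when $\lambda$ is close to $4$, so the proof does not cover random triangulations or graphs with nearly $3n$ edges. It does not cover non-orientable surfaces either, because our moats are two-sided. Finally, the exponent $1/50$ in Theorem \ref{th:fw} is not optimal. The scaling of random quadrangulations \cite{bet} suggests that the correct one is $1/4$.

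\end{document}
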